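\documentclass[12pt,fleqn,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[in]{fullpage}
\usepackage{amsfonts,amssymb,amsthm}
\usepackage{parskip}
\usepackage{enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\setlist[enumerate,1]{label=\textit{\roman*)}}

\numberwithin{equation}{section}\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\G}{\mathbf{G}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Rad}{Rad}

\title{Complexity of actions over imperfect fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

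\begin{document}

\begin{abstract}
  Knop and Zhgoon proved that, over a perfect field $k$, only finitely
  many orbits of a minimal parabolic subgroup $P$ in a $k$-spherical
  variety contain $k$-points. They left the case of imperfect fields
  open. We show that their theorem holds over an infinite field of
  characteristic $p$ if and only if no finite separable extension has
  $p$-torsion in its Brauer group. For every infinite field and every
  reductive group we find the optimal error term in the underlying
  inequality of complexities. For homogeneous varieties we prove
  finiteness over any field under a condition on the generic
  stabilizer. Over a local field of any characteristic, we bound the
  number of $P(k)$-orbits in a homogeneous variety by their number in
  the open $P$-orbit times an explicit constant.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Consider a connected reductive group $G$ over an infinite field $k$ of
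characteristic $p\ge0$, a minimal parabolic $k$-subgroup $P$, and a
$G$-variety $X$. As in \cite[Thm.~4.2]{KZ}, all $G$-varieties are
assumed to be \emph{$k$-dense} (the $k$-points are Zariski dense) and
\emph{locally linear} (covered by $G$-stable open sets which embed
equivariantly into projective spaces). The \emph{complexity} $c(Y/P)$
of a $P$-stable subvariety $Y$ is the codimension of a generic
$P$-orbit in $Y$, and $X$ is \emph{$k$-spherical} if $c(X/P)=0$. The
following theorem is due to M.~Brion \cite{Bri} and E.~B.~Vinberg
\cite{Vin} over algebraically closed fields of characteristic zero, and
to F.~Knop and V.~S.~Zhgoon \cite[Thms.~1.2 and 4.2]{KZ} in general.

\begin{theorem}\label{thm:KZ}
  Suppose that $k$ is perfect. Then every $k$-dense $P$-stable closed
  subvariety $Y\subseteq X$ satisfies $c(Y/P)\le c(X/P)$, with equality
  for only finitely many $Y$. In particular, if $X$ is $k$-spherical
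  then $X(k)$ meets only finitely many $P$-orbits.
\end{theorem}

Knop and Zhgoon point out that they do not know whether perfectness is
needed. The purpose of this paper is to settle this question. Some
hypothesis is necessary. If $D$ is a quaternion division algebra in
characteristic $2$, then the Frobenius morphism maps the anisotropic
group $G=P=PGL_1(D)$ onto the split group $PGL_2$. So $G$ acts by left
multiplication on the projective space of $2\times2$-matrices. There is
an open orbit, but matrices of rank one with different kernels lie in
different orbits.

Our first result determines the fields over which the theorem holds. It
also shows that inseparable orbit maps are not the only obstacle.

\begin{theorem}\label{thm:fields}
  For an infinite field $k$ of characteristic $p>0$, the following are
  equivalent.
  \begin{enumerate}
  \item $\Br(l)$ has no $p$-torsion for any finite separable extension
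    $l/k$.
  \item The conclusions of Theorem~\ref{thm:KZ} hold for all $G$ and
    $X$ over $k$.
  \item For all $G$ and all smooth $k$-spherical $X$ in which every
    stabilizer $P_x$ is smooth, $X(k)$ meets only finitely many
    $P$-orbits.
  \end{enumerate}
\end{theorem}

In particular, Theorem~\ref{thm:KZ} fails over every local or global
field of positive characteristic. The failure can be measured exactly,
one group at a time. Let $k'$ be the perfect closure of $k$ and let
$P'\subseteq P_{k'}$ be a minimal parabolic $k'$-subgroup. We call
\[
  \delta(G):=\dim P-\dim P'
\]
the \emph{defect} of $G$. It vanishes if and only if $G$ has the same
rank over $k$ and over $k'$. For example, if $D$ is a central division
algebra of degree $d$, and $d'$ is the prime-to-$p$ part of $d$, then
$\delta(GL_n(D))=nd(d-d')/2$.

\begin{theorem}\label{thm:defect}
  Let $k$ be any infinite field.
  \begin{enumerate}
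  \item Every $k$-dense $P$-stable closed subvariety $Y$ of a
    $G$-variety $X$ satisfies
    \[
      c(Y/P)\le c(X/P)+\delta(G),
    \]
    with equality for only finitely many $Y$.
  \item For every $G$, equality occurs in some smooth projective
    $k$-spherical $G$-variety. Hence $X(k)$ meets finitely many
    $P$-orbits for all $k$-spherical $X$ if and only if $\delta(G)=0$.
  \item The same finiteness holds for all homogeneous $k$-spherical $X$
    if and only if every isotropic $k$-simple factor of the adjoint
    group of $G$ has defect zero.
  \end{enumerate}
\end{theorem}

Part \textit{i)} follows from Theorem~\ref{thm:KZ} by base change; the
point is that it is optimal for every $k$ and $G$. For groups of
positive defect, a finiteness theorem therefore needs a hypothesis on
$X$. We show that for homogeneous $X$ a hypothesis on the open orbit
suffices. Call a linear algebraic group scheme over $k$ \emph{tame} if
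each of its torsors over the field of Puiseux series
$\bigcup_nk((t^{1/n}))$ comes from a torsor over $k$. This is automatic
in characteristic zero. It also holds for unit groups of finite
dimensional algebras, for finite \'etale groups of order prime to $p$,
and for connected reductive groups whose Weyl group has order prime to
$p$ (Lemma~\ref{lem:tame}).

\begin{theorem}\label{thm:tame}
  Let $k$ be any infinite field and let $X$ be homogeneous and
  $k$-spherical. If $P_x$ is tame for some $k$-point $x$ of the open
  $P$-orbit, then $X(k)$ meets only finitely many $P$-orbits.
\end{theorem}

Over a local field one wants to count $P(k)$-orbits. Their finiteness
was conjectured for $k=\RR$ by T.~Matsuki \cite{Mat}. It was proved in
\cite{Kim,Bie,KS}, and extended to local fields of characteristic zero
in \cite[Cor.~1.3]{KZ}. In characteristic $p$ the open orbit itself may
contain infinitely many $P(k)$-orbits, as for $\G_m$ acting on itself
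by $p$-th powers. For homogeneous varieties this is the only
obstruction. Let $W_k$ be the restricted Weyl group and $\ell$ its
length function.

\begin{theorem}\label{thm:local}
  Let $k$ be a local field of any characteristic and let $X$ be
  homogeneous and $k$-spherical. If the $k$-points of the open
  $P$-orbit form $N<\infty$ orbits under $P(k)$, then
  \[
    |X(k)/P(k)|\le N\sum_{w\in W_k}2^{\ell(w)}.
  \]
\end{theorem}

The bound is attained by $X=(PGL_2/\G_m)^n$. In characteristic zero $N$
is always finite by \cite{BS}, so we obtain Matsuki's conjecture with
an explicit bound.

One question remains open. The homogeneous counterexamples $G/H$ which
prove Theorem~\ref{thm:defect}\,\textit{iii)} have $H$ non-smooth. For
$p=2$ we give one with $H$ smooth and connected, but we do not know
whether such an example exists for odd $p$.

Theorems~\ref{thm:fields} and~\ref{thm:defect} are proved by comparing
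$G$ with its Frobenius twists. It is known that these can be isotropic
when $G$ is not; see for instance \cite{Ofe}, and \cite{BMS} for
complete homogeneous varieties over imperfect fields. The proofs of
Theorems~\ref{thm:tame} and~\ref{thm:local} are independent of
Theorem~\ref{thm:KZ}. Like \cite{KS} and \cite{KZ}, they use Matsuki's
reduction to rank one. In rank one, the instability theorem of Kempf
which is used in \cite{KZ} is not available. We combine instead the
minimality of limit sets, familiar from the theory of convergence
groups \cite{GM}, with the fact that rational orbits are locally closed
\cite{GGM}.

The paper is organized as follows. Section~\ref{s:complexities}
contains the proof of Theorem~\ref{thm:defect}. The two directions of
Theorem~\ref{thm:fields} are proved in Sections~\ref{s:vanishing}
and~\ref{s:examples}. Section~\ref{s:rank1} treats groups of rank one
over valued fields, and Section~\ref{s:general} deduces
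Theorems~\ref{thm:tame} and~\ref{thm:local}.

\section{Complexities}\label{s:complexities}

Varieties are geometrically integral. Orbits of algebraic groups are
taken over an algebraic closure $K$ of $k$, and stabilizers are group
schemes. A homogeneous variety is a quotient $G/H$ by a closed
$k$-subgroup scheme. We use the theory of parabolic subgroups of
\cite{BT} freely. In particular, reductive groups and their parabolic
subgroups are $k$-dense, and so are the orbits of $k$-points under
them.

\begin{lemma}\label{lem:infinite}
  The set $X(k)$ meets infinitely many $P$-orbits if and only if $X$
  contains a $k$-dense $P$-stable closed subvariety $Y$ with
  $c(Y/P)>0$.
\end{lemma}

\begin{proof}
  If $Y$ exists, then finitely many orbits cannot cover its dense
  subset $Y(k)$. Conversely, let $Y\subseteq X_K$ be minimal among the
  closed subsets which contain infinitely many orbits of $k$-points.
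  Then $Y$ is irreducible, these orbits are dense in it, and it has no
  open orbit. Being the closure of a set of $k$-points, $Y$ is defined
  over $k$.
\end{proof}

Let $p>0$ and $q=p^r$. We write $G^{(q)}$ for the base change of $G$
along $k\to k$, $a\mapsto a^q$. The relative Frobenius morphism
$G\to G^{(q)}$ is a faithfully flat $k$-homomorphism which maps $P$
onto $P^{(q)}$. Hence every $G^{(q)}$-variety is a $G$-variety, whose
$P$-orbits are its $P^{(q)}$-orbits. Homogeneous varieties stay
homogeneous.

\begin{lemma}\label{lem:frobenius}
  For all large $q$, the group $P^{(q)}$ contains a parabolic
  $k$-subgroup $R$ of $G^{(q)}$ with $\dim P^{(q)}/R=\delta(G)$.
\end{lemma}

\begin{proof}
  For large $q$ the group $P'$ is defined over $k^{1/q}$. The
  isomorphism $k^{1/q}\to k$, $a\mapsto a^q$, transforms the pair
  $(G,P)_{k^{1/q}}$ into $(G^{(q)},P^{(q)})$. Let $R$ be the transform
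  of $P'$.
\end{proof}

Thus we need examples for parabolic subgroups which are not minimal.

\begin{lemma}\label{lem:nonminimal}
  Let $R\subseteq Q$ be parabolic $k$-subgroups of $G$.
  \begin{enumerate}
  \item There is a smooth projective $G$-variety with an open $Q$-orbit
    which contains a $k$-dense $Q$-stable closed subvariety $Y$ with
    $c(Y/Q)=\dim Q/R$.
  \item If $G$ is $k$-simple and $R\ne Q\ne G$, then there is a
    homogeneous $G$-variety with an open $Q$-orbit whose $k$-points
    meet infinitely many $Q$-orbits.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $A\subseteq R$ be a maximal split torus, let $Q=LU$ be the Levi
  decomposition with $A\subseteq L$, and let $Q^-=LU^-$ be the opposite
  parabolic.

  \textit{i)} Let $\overline L$ be the wonderful compactification of
  the adjoint group of $L$ (see \cite[\S6.1]{BK}). It is a smooth
  projective $L\times L$-variety. It is obtained over $k$ by twisting
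  the split one, since automorphisms of the adjoint group extend to it.
  Choose a cocharacter $\mu$ of $A$ which defines the parabolic
  subgroup $R_L=R\cap L$ of $L$, and let $Z\subseteq\overline L$ be the
  $L\times L$-orbit of the $k$-point $\lim_{\tau\to0}\mu(\tau)$. Then
  $Z$ is $k$-dense. It is a homogeneous bundle over the product of
  $L/R_L$ and the opposite flag variety. The fiber is the adjoint group
  of $Z_L(\mu)$, acted on by left and right translations. So the orbits
  of $L\times1$ in $Z$ are the fibers of the projection to one of the
  two flag varieties. Their codimension is $\dim L/R_L=\dim Q/R$.

  Let $Q^-$ act on $\overline L$ through $L\times1$ and form the
  homogeneous bundle $X=G*_{Q^-}\overline L$ over $G/Q^-$. It is smooth
  and projective. It contains $U\times\overline L$ as a $Q$-stable open
  subset, in which the $Q$-orbits are the products of $U$ with the
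  orbits of $L\times1$. So $X$ is $k$-dense, $Q$ has an open orbit, and
  we can take for $Y$ the closure of $U\times Z$.

  \textit{ii)} The restricted root system is irreducible, and $Q$
  corresponds to a non-empty proper subset $I$ of a basis. Hence there
  are adjacent simple roots $\alpha\notin I$ and $\beta\in I$. Let
  $s\in G(k)$ represent $s_\alpha$. Since
  $s_\alpha(-\beta)=-\beta-m\alpha$ with $m>0$, the root $-\beta$ of
  $L$ is not a root of $sQs^{-1}$. So $L_1=L\cap sQs^{-1}$ is a proper
  subgroup of $L$.

  The group $Q^-\cap sQs^{-1}$ is normalized by $A$, and some
  cocharacter of $A$ contracts $Q^-$ onto $L$. Hence the projection
  $Q^-\to L$ maps this group into $L_1$. Therefore, if $g_1,g_2\in L$
  and $U^-g_1sQ=U^-g_2sQ$, then $g_1L_1=g_2L_1$. As $L(k)$ is dense in
  $L$, the points $(gs)^{-1}U^-$ with $g\in L(k)$ lie in infinitely
  many $Q$-orbits of $G/U^-$. The orbit $QU^-/U^-$ is open.
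\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:defect}]
  \textit{i)} The varieties $X$ and $Y$ remain dense over $k'$, and
  $\dim Px\le\dim P'x+\delta(G)$ for every point $x$. Applying
  Theorem~\ref{thm:KZ} over $k'$, we get
  \[
    c(Y/P)\le c(Y/P')\le c(X/P')\le c(X/P)+\delta(G).
  \]
  The middle inequality is an equality for only finitely many $Y$.

  \textit{ii)} If $\delta(G)=0$, take a point. Otherwise $p>0$, and we
  apply Lemma~\ref{lem:nonminimal}\,\textit{i)} to the subgroups
  $R\subseteq P^{(q)}$ of $G^{(q)}$ given by Lemma~\ref{lem:frobenius}.
  The second assertion follows from this, from \textit{i)}, and from
  Lemma~\ref{lem:infinite}.

  \textit{iii)} The defect is the sum of the defects of the $k$-simple
  factors of the adjoint group. Let $G_1$ be the product of the
  isotropic factors and let $G_0$ be the kernel of $G\to G_1$. Then
  $G_0\subseteq P$, so the $k$-morphism $G/H\to G/G_0H$ is bijective on
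  $P$-orbits. If $\delta(G_1)=0$, finiteness follows from \textit{ii)}
  for $G_1$. If some isotropic factor has positive defect, we may
  replace $G$ by this factor. Then $R\ne P^{(q)}\ne G^{(q)}$, and
  Lemma~\ref{lem:nonminimal}\,\textit{ii)} applies. Here $G^{(q)}$ is
  $k$-simple because a purely inseparable extension does not change the
  Galois action on the Dynkin diagram.
\end{proof}

\section{Vanishing of the defect}\label{s:vanishing}

In this section $p>0$, and $k$ satisfies condition \textit{i)} of
Theorem~\ref{thm:fields}. Let $k_s$ be the separable closure of $k$.
The following lemma is standard.

\begin{lemma}\label{lem:tori}
  For every $k$-torus $T$, each element of $H^1(k,T)$ has finite order
  prime to $p$.
\end{lemma}

\begin{proof}
  Let $l/k$ be a finite Galois extension splitting $T$, and let $\Pi$
  be a Sylow $p$-subgroup of $\Gal(l/k)$. We have
  $H^1(\Pi,l^\times)=0$ by Hilbert's Theorem~90. The group
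  $H^2(\Pi,l^\times)$ is a $p$-primary subgroup of $\Br(l^\Pi)$, so it
  vanishes as well. By \cite[Ch.~IX, Thms.~8 and 9]{Ser}, the
  $\Pi$-module $l^\times$ is cohomologically trivial, and so is its
  tensor product $T(l)$ with the cocharacter lattice $X_*(T)$. Finally,
  the $p$-primary part of the torsion group
  $H^1(k,T)=H^1(\Gal(l/k),T(l))$ embeds into $H^1(\Pi,T(l))=0$.
\end{proof}

\begin{proposition}\label{prop:periodic}
  If $G$ is adjoint, then $G^{(q)}\cong G$ for arbitrarily large powers
  $q$ of $p$. Consequently, every connected reductive $k$-group has
  defect zero.
\end{proposition}

\begin{proof}
  Let $G_0$ be the split adjoint group over $\FF_p$ of the same type as
  $G$, let $T_0\subseteq G_0$ be a split maximal torus, and let $N_0$
  be the stabilizer of $T_0$ in $\Aut G_0$. The identity component of
  $N_0$ is $T_0$, and every component has an $\FF_p$-point. Choose a
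  maximal $k$-torus $T\subseteq G$. Then $(G,T)$ is the twist of
  $(G_0,T_0)_k$ by a Galois cocycle $z$ with values in $N_0(k_s)$.
  Write
  \[
    z_\sigma=t_\sigma n_\sigma,\qquad
    t_\sigma\in T_0(k_s),\quad n_\sigma\in N_0(\FF_p).
  \]
  The map $a\mapsto a^p$ induces a Galois equivariant endomorphism
  $\varphi$ of $N_0(k_s)$. For $q=p^r$, the group $G^{(q)}$ is the
  twist of $G_0$ by the cocycle
  \[
    \varphi^r(z_\sigma)=t_\sigma^qn_\sigma=t_\sigma^{q-1}z_\sigma.
  \]
  Since $z$ and $\varphi(z)$ are both cocycles,
  $c_\sigma=t_\sigma^{p-1}$ is a cocycle with values in the twist of
  $T_0$ by $z$, which is $T$. By Lemma~\ref{lem:tori} its class has
  order $m$ prime to $p$. There are arbitrarily large $q$ with
  $q\equiv1$ modulo $m(p-1)$. For these, $c^{(q-1)/(p-1)}$ is a
  coboundary, say
  $t_\sigma^{q-1}=a^{-1}z_\sigma\sigma(a)z_\sigma^{-1}$ with
  $a\in T_0(k_s)$. Then $\varphi^r(z_\sigma)=a^{-1}z_\sigma\sigma(a)$,
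  and so $G^{(q)}\cong G$.

  By Lemma~\ref{lem:frobenius}, $G$ therefore has a parabolic
  $k$-subgroup of dimension $\dim P-\delta(G)$. Hence $\delta(G)=0$.
  The defect of a reductive group is that of its adjoint group.
\end{proof}

\section{Examples with smooth stabilizers}\label{s:examples}

In the examples of Section~\ref{s:complexities} the Lie algebra of $G$
acts trivially. Here is a construction in which all orbit maps are
separable.

\begin{proposition}\label{prop:separable}
  Suppose that $p>0$ and that $\Br(l)$ has $p$-torsion for some finite
  separable extension $l/k$. Then there are an anisotropic semisimple
  $k$-group $G=P$ and a smooth $k$-spherical $G$-variety $X$ such that
  all stabilizers are smooth and $X(k)$ meets infinitely many orbits.
\end{proposition}

\begin{proof}
  Take a class of order $p$ in $\Br(l)$ and a finite Galois extension
  $l'/l$ splitting it. The class stays non-zero over the fixed field of
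  a Sylow $p$-subgroup, over which $l'$ is a tower of cyclic extensions
  of degree $p$. Replace $l$ by the last field in this tower over which
  the class is non-zero. Then the class is represented by a cyclic
  division algebra $D$ of degree $p$. Such an algebra contains a purely
  inseparable extension $E/l$ of degree $p$.

  Regard $G_1=D^\times/l^\times$ and its subgroup
  $S_1=E^\times/l^\times$ as smooth connected algebraic $k$-groups. The
  first one is semisimple and anisotropic. Let $\partial$ be a
  derivation of $E$ with kernel $l$. Then $a\mapsto\partial(a)/a$ is a
  homomorphism from $S_1$ to the vector group $E$, and its differential
  maps $E/l$ isomorphically onto $\partial(E)$. Composing with a linear
  projection, we get a surjective \'etale homomorphism
  $S_1\to\partial(E)$.

  Put $G=G_1^2$, $S=S_1^2$ and $V=\partial(E)^2$, so that
  $\dim V\ge2$. The group $S$ acts transitively on $V$ by translations.
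  This action extends to $\PP(V\oplus k)$ and is trivial on the
  hyperplane $\PP(V)$. Let
  \[
    X=G*_S\PP(V\oplus k).
  \]
  This is the projectivization of a homogeneous vector bundle on $G/S$,
  so it is smooth and locally linear. Its $G$-orbits correspond to the
  $S$-orbits in the fiber. Hence there is an open orbit with a
  $k$-point, and the infinitely many points of $\PP(V)(k)$ lie in
  different orbits. Every stabilizer is conjugate over $K$ to $S$ or to
  the \'etale kernel of $S\to V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fields}]
  Proposition~\ref{prop:periodic} and Theorem~\ref{thm:defect} show
  that \textit{i)} implies \textit{ii)}. Clearly \textit{ii)} implies
  \textit{iii)}, and \textit{iii)} implies \textit{i)} by
  Proposition~\ref{prop:separable}.
\end{proof}

\begin{proposition}\label{prop:char2}
  Suppose that $p=2$ and that there is a quaternion division algebra
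  $D$ over $k$. Then there are a semisimple $k$-group $G$ and a smooth
  connected $k$-subgroup $H$ such that $G/H$ is $k$-spherical and
  $(G/H)(k)$ meets infinitely many $P$-orbits.
\end{proposition}

\begin{proof}
  Let $D_0\subset D$ be the space of elements of reduced trace zero.
  It contains $1$, and the reduced norm is an anisotropic quadratic
  form on it. Let $G_1$ be the special orthogonal group of the sum of
  $D_0$ and a hyperbolic plane. It has $k$-rank one. Its minimal
  parabolic subgroup $P_1=(\G_m\times SO(D_0))\ltimes D_0$ acts on the
  open cell $D_0\subset G_1/P_1$ by dilations, rotations and
  translations. The group $SO(D_0)=PGL_1(D)$ fixes $1$, and its image
  in $GL(V)$, where $V=D_0/k1$, is $SL(V)$. Indeed, over $K$ the module
  $V=\mathfrak{sl}_2/K1$ is the Frobenius twist of the standard
  representation of $SL_2$.

  Put $G=G_1^2$ and $P=P_1^2$, and let
  \[
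    H=(\G_m\times SO(D_0))\ltimes(k1\times k1)\subset P,
  \]
  where the first factor is embedded diagonally and the second is a
  group of translations. The $H$-orbits in the open cell $D_0^2$ of
  $G/P$ are the preimages of the $GL(V)$-orbits in $V^2$. The bases of
  $V$ form an open orbit. For a fixed $v\ne0$ in $V(k)$, the pairs
  $(v,av)$ with $a\in k$ lie in different orbits. Since
  $G(k)\to(G/P)(k)$ is onto, the assertion follows by passing from
  $HgP$ to $Pg^{-1}H$.
\end{proof}

\section{The rank-1-case}\label{s:rank1}

From now on $F$ is a field with an absolute value, of one of two kinds.
\begin{itemize}
\item[(a)] $k$ is a local field and $F=k$.
\item[(b)] $k$ is any infinite field and $F=\bigcup_nk((t^{1/n}))$,
  with valuation ring $\cO$ and residue field $k$.
\end{itemize}
We need the following known facts.
\begin{itemize}
\item[(F1)] If a linear algebraic group scheme $H$ acts on a variety
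  $Z$ over $F$, then the $H(F)$-orbits in $Z(F)$ are locally closed for
  the topology of $F$.
\item[(F2)] If $L$ is a connected reductive $k$-group with maximal
  split torus $A$, then $L(F)=C\,A(F)\,C$ for a bounded set $C$. In
  case (b) one can take $C=L(\cO)$. See \cite[\S4.4]{BrT} and
  \cite[Thm.~1.3]{AHH}.
\item[(F3)] In case (b), a $k$-torsor under a linear algebraic group
  scheme which has an $F$-point has a $k$-point \cite[Thm.~1.1]{FG}.
\end{itemize}
For $\RR$ and $\CC$, (F1) and (F2) are classical. Otherwise (F1) is
\cite[Thm.~1.2]{GGM}, applied to the torsor $H\to H/H_z$. That theorem
requires $F$ to be henselian and its completion $\widehat F$ to be
separable over $F$. Only the second condition in case (b), with $p>0$,
needs a comment. Let $s=t^{1/n}$, and take finitely many elements of
$k((s))$ which are linearly independent over $F^p$. Their span over
$k^p((s))\subset F^p$ has a basis in $k[[s]]$ whose constant terms are
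linearly independent over $k^p$. Such a basis remains independent over
$\widehat F^p$, as required.

Let $L$ be a semisimple $k$-group of $k$-rank one, and let $\cF$ be its
variety of minimal parabolic subgroups. The $F$-rank of $L$ is also
one, since in case (b) an $F$-point of a flag variety reduces to a
$k$-point. Fix an isomorphism $\lambda:\G_m\to A$ onto a maximal split
torus and put $M=Z_L(A)$. Let $UM$ and $U^-M$ be the two minimal
parabolics containing $M$, where $\lambda(\tau)$ contracts $U$ as
$\tau\to0$. Denote their fixed points in $\cF$ by $\infty$ and $0$,
respectively. The Bruhat decomposition reads
$\cF(F)=U(F)0\cup\{\infty\}$, and likewise over $k$.

An equivariant $k$-embedding into a projective space gives a metric $d$
on $\cF(F)$. Bounded subsets of $L(F)$ act by uniformly bi-Lipschitz
maps. In case (b), points with different reductions have distance $1$.

\begin{lemma}\label{lem:contract}
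  As $\tau\to0$, the map $\lambda(\tau)$ converges to the constant map
  $0$, uniformly outside every neighborhood of $\infty$ in $\cF(F)$.
\end{lemma}

\begin{proof}
  It suffices to show that the complement of an open neighborhood of
  $\infty$ is bounded in $U(F)0\cong U(F)$. In case (a) it is compact.
  In case (b), reduction shows that
  $\cF(F)=U(\cO)0\cup U^-(\cO)\infty$. For small $\tau_0$, the element
  $\lambda(\tau_0)^{-1}$ moves the second set into the given
  neighborhood. So the complement lies in
  $\lambda(\tau_0)^{-1}U(\cO)0$.
\end{proof}

\begin{proposition}\label{prop:rank1}
  Let $H\to L$ be a homomorphism of linear algebraic group schemes over
  $k$, and put $\Gamma=H(F)$. Let $\Omega\subseteq\cF$ be a non-empty
  $H$-stable open subvariety with complement $\Lambda$. Assume that
  $\Omega(F)=\Gamma\Sigma$, where $\Sigma$ is finite in case
  \textup{(a)} and $\Sigma=\Omega(k)$ in case \textup{(b)}. Then
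  $\Gamma$ has at most two orbits in $\Lambda(F)$, and each of them
  contains a $k$-point.
\end{proposition}

\begin{proof}
  We may assume that $\Lambda(F)\ne\varnothing$. In both cases $\Sigma$
  has distance at least some $\varepsilon>0$ from the closed set
  $\Lambda(F)$. We claim that for any two distinct points
  $y',y''\in\cF(F)$,
  \begin{equation}\label{eq:minimal}
    \Lambda(F)\subseteq\overline{\Gamma y'\cup\Gamma y''}.
  \end{equation}
  Let $y\in\Lambda(F)$. Since $\cF(F)$ is covered by two affine spaces,
  $\Omega(F)$ is dense in it. So there are $\gamma_n\in\Gamma$ and
  $x_n\in\Sigma$ with
  \begin{equation}\label{eq:sequence}
    \gamma_nx_n\to y,\qquad d(x_n,\gamma_n^{-1}y)\ge\varepsilon.
  \end{equation}
  By (F2), $\gamma_n$ acts as $c_n\lambda(\tau_n)c_n'$ with bounded
  $c_n$ and $c_n'$. Using the Weyl group we arrange $|\tau_n|\le1$. By
  \eqref{eq:sequence}, no subsequence of the $\gamma_n$ is uniformly
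  bi-Lipschitz. Hence $\tau_n\to0$. Put $a_n=c_n0$ and
  $b_n=(c_n')^{-1}\infty$. By Lemma~\ref{lem:contract}, we have
  $d(\gamma_nz_n,a_n)\to0$ for every sequence $z_n$ such that
  $d(z_n,b_n)$ is bounded away from zero. First take for $z_n$
  whichever of $x_n$ and $\gamma_n^{-1}y$ is farther from $b_n$. This
  gives $a_n\to y$. Then take whichever of $y'$ and $y''$ is farther
  from $b_n$. This gives \eqref{eq:minimal}.

  By \eqref{eq:minimal}, an orbit in $\Lambda(F)$ with more than one
  point is dense in $\Lambda(F)$. By (F1) it is then open in
  $\Lambda(F)$, so there is at most one such orbit. If $\Gamma$ fixes
  two points of $\Lambda(F)$, then $\Lambda(F)$ consists of these two,
  again by \eqref{eq:minimal}. Thus there are at most two orbits, and
  if there are two, one of them is a fixed point.

  It remains to find $k$-points in case (b). Reduction shows that
  $\Lambda(k)\ne\varnothing$, which settles the case of one orbit.
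  Suppose there are two. The automorphism $t\mapsto t^2$ of $F$
  permutes the at most two fixed points of $\Gamma$ in $\Lambda(F)$. So
  they are invariant under $t\mapsto t^4$, and hence are $k$-points.
  After conjugation by $L(k)$ we may assume that
  $\Lambda(F)=\{\infty\}\cup\Gamma y$, where $\Gamma$ fixes $\infty$
  and $y\ne\infty$.

  Let $H'$ be the identity component of the largest smooth $k$-subgroup
  of $H$ \cite[Lemma~C.4.1]{CGP}. As $F/k$ is separable, $H'(F)$ has
  finite index in $\Gamma$. As $F$ is henselian, $H'(F)$ is Zariski
  dense in $H'$. So $H'$ maps into $UM$. Let $\chi$ be a $k$-character
  of $UM$ which is non-trivial on $A$.

  Suppose that $\chi$ is trivial on $H'$. Then $|\chi|=1$ on $\Gamma$.
  Since $M(F)=M(\cO)A(F)$ by (F2), the element $\gamma_n$ of
  \eqref{eq:sequence} acts as $u_nm_n$ with $u_n\in U(F)$ and
  $m_n\in M(\cO)$. Identify the cell $U0$ with the group $U$. Then
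  $\gamma_n(v)=u_nm_nvm_n^{-1}$, and therefore
  \[
    x_n^{-1}\cdot\gamma_n^{-1}(y)
    =m_n^{-1}\bigl(\gamma_n(x_n)^{-1}\cdot y\bigr)m_n\longrightarrow1.
  \]
  So for large $n$ the point $\gamma_n^{-1}(y)\in\Lambda(F)$ reduces to
  $x_n\in\Omega(k)$, a contradiction.

  Hence $\chi$ is non-trivial on $H'$, and so on a maximal $k$-torus of
  $H'$. It follows that there is a $k$-cocharacter $\nu$ of $H'$ with
  $\chi\circ\nu\ne1$. Replacing $\nu$ by its inverse if necessary, its
  image in $UM$ is $u\lambda^mu^{-1}$ with $u\in U(k)$ and $m>0$. Then
  $\nu(\tau)y\to u0$ as $\tau\to0$. So the $k$-point $u0$ lies in
  $\Lambda(F)\setminus\{\infty\}=\Gamma y$.
\end{proof}

\section{The general case}\label{s:general}

Let $X$ be a homogeneous $G$-variety with an open $P$-orbit $X_1$. For
$w\in W_k$ put
\[
  X_w=\overline{PwP}\,X_1.
\]
This is a $P$-stable open $k$-subvariety of $X$, and it equals $X$ if
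$w$ is the longest element. Let $s\in W_k$ be a simple reflection and
let $Q=\overline{PsP}$ be the corresponding parabolic subgroup. Then
$QX_v=X_{sv}$ if $\ell(sv)>\ell(v)$, and $QX_v=X_v$ otherwise.

Assume that $w=sv$ is longer than $v$, and let $x\in X_w(k)$. Put
\begin{equation}\label{eq:data}
  L=Q/\Rad Q,\quad \cF=Q/P,\quad H=Q_x,\quad
  \Omega=\{gP\in\cF\mid g^{-1}x\in X_v\}.
\end{equation}
Then $L$ is semisimple of $k$-rank one, and $\Omega$ is non-empty, open
and $H$-stable. The map $Q\to\cF$ is surjective on $k$-points and on
$F$-points. Hence $gP\mapsto P(F)g^{-1}x$ is a bijection from the
$H(F)$-orbits in $\cF(F)$ to the $P(F)$-orbits in $Q(F)x$. The orbits
in $\Omega(F)$ correspond to those in $X_v$.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
  We are in case (a). Let $E_w$ be the set of points of $X_w(k)$ which
  lie in no $X_u$ with $\ell(u)<\ell(w)$. These sets cover $X(k)$. So
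  it suffices to prove that $|E_w/P(k)|\le2^{\ell(w)}N$. For $w=1$ this
  is the hypothesis, and we proceed by induction on the length.

  Let $w=sv$ be as above and let $x\in E_w$. The set $Q(k)x\cap X_v$ is
  non-empty because $\Omega(k)\ne\varnothing$. It is contained in
  $E_v$. Indeed, otherwise $x\in QX_u$ for some $u$ with
  $\ell(u)<\ell(v)$, and $QX_u=X_{u'}$ with $\ell(u')<\ell(w)$. By
  induction, $E_w$ therefore meets at most $2^{\ell(v)}N$ orbits of
  $Q(k)$, and the data \eqref{eq:data} satisfy the hypothesis of
  Proposition~\ref{prop:rank1}. So each of these $Q(k)$-orbits contains
  at most two $P(k)$-orbits outside $X_v$. Since $E_w$ does not meet
  $X_v$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tame}]
  We are in case (b). We show by induction on $\ell(w)$ that
  \begin{equation}\label{eq:constant}
    X_w(F)=P(F)X_w(k).
  \end{equation}
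  Write $X_1=P/S$ with $S$ tame, and let $y\in X_1(F)$. The fiber of
  $P\to X_1$ over $y$ is an $S$-torsor over $F$. So it is isomorphic to
  $\mathcal T_F$ for some $S$-torsor $\mathcal T$ over $k$. The
  $S$-equivariant morphisms $\mathcal T\to P$ form a $P$-torsor under
  left multiplication. This torsor has an $F$-point, and hence a
  $k$-point by (F3). The image of the corresponding morphism is the
  fiber over a point $y'\in X_1(k)$, and $y\in P(F)y'$. This proves
  \eqref{eq:constant} for $w=1$.

  Now let $w=sv$ be longer than $v$ and let $y\in X_w(F)$. The orbit
  $Q(F)y$ meets $X_v$, since $Q(F)$ is Zariski dense in $Q$. By
  induction it contains a point $x\in X_v(k)$. Consider the data
  \eqref{eq:data} for $x$. If $g\in Q(F)$ and $gP\in\Omega(F)$, then
  $g^{-1}x=bx'$ with $b\in P(F)$ and $x'\in X_v(k)$. The transporter
  from $x'$ to $x$ in $Q$ is an $H$-torsor over $k$ with the $F$-point
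  $gb$. By (F3) it has a $k$-point $g'$. Then $g'P\in\Omega(k)$ and
  $gP\in H(F)g'P$. Thus $\Omega(F)=H(F)\Omega(k)$.
  Proposition~\ref{prop:rank1} gives $\cF(F)=H(F)\cF(k)$, which means
  that $Q(F)x=P(F)Q(k)x$. This proves \eqref{eq:constant}. In
  particular, $X(F)=P(F)X(k)$.

  Suppose that $X(k)$ meets infinitely many $P$-orbits, and take $Y$ as
  in Lemma~\ref{lem:infinite}. By Rosenlicht's theorem there is a
  non-constant $P$-invariant regular function $f$, defined over $k$, on
  a smooth $P$-stable open subvariety $Y_0\subseteq Y$. Expand $f$ in
  local parameters $t_1,\ldots,t_n$ at a $k$-point of $Y_0$, and
  substitute $t_i=a_it$ with general $a_i\in k$. This yields a point of
  $Y_0(k[[t]])$ at which the value of $f$ is not in $k$. But
  $Y_0(F)=P(F)Y_0(k)$, so $f(Y_0(F))\subseteq k$. This is a
  contradiction.
\end{proof}

Finally, we verify the examples of tame groups given in the
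introduction. The reduction to the normalizer of a torus is a standard
device; compare \cite{ChGP}.

\begin{lemma}\label{lem:tame}
  A linear algebraic $k$-group $S$ is tame in each of the following
  cases.
  \begin{enumerate}
  \item $S$ is the group of units of a finite dimensional $k$-algebra.
  \item $S$ is smooth, $S^\circ$ is reductive with maximal $k$-torus
    $T$, and $p$ does not divide the order of $N_S(T)/T$.
  \item $p=0$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  In case \textit{i)} every torsor over a field is trivial. Case
  \textit{iii)} follows from \textit{ii)}, since in characteristic zero
  $H^1$ does not change on dividing by the unipotent radical.

  In case \textit{ii)} put $N=N_S(T)$, and let $F$ be as in (b). An
  $S$-torsor over $F$ is induced from an $N$-torsor, because the
  corresponding twist of $S^\circ$ has a maximal $F$-torus. The field
  $F\otimes_kk_s$ is henselian with separably closed residue field and
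  divisible value group. So its absolute Galois group is a pro-$p$
  group, trivial if $p=0$. Hence all torsors under $N/T$ and under $T$
  are trivial over this field. The $N$-torsor therefore splits over
  $F'=F\otimes_kl$ for some finite Galois extension $l/k$. We may
  assume that $T$ splits over $l$ and that every component of $N$ has
  an $l$-point. Let $\mathfrak m$ be the maximal ideal of the valuation
  ring of $F'$. Then
  \[
    N(F')=T_1\rtimes N(l),\qquad
    T_1=X_*(T)\otimes\bigl(t^{\QQ}\times(1+\mathfrak m)\bigr).
  \]
  Every twist of $T_1$ by a cocycle in $N(l)$ has trivial $H^1$ for
  $\Gal(l/k)$. Indeed, the first factor is uniquely divisible. The
  second is an increasing union of complete filtered groups whose
  graded pieces are $l$-vector spaces with semilinear action. So every
  cocycle in $N(F')$ is cohomologous to its projection to $N(l)$, which
  defines a torsor over $k$.
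\end{proof}

\end{document}
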